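# The extended Lin invariant of Berge knots on genus one fibers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunfield and Rasmussen count the parabolic $\mathrm{SL}_2(\mathbb R)$ representations of a knot group by height. They conjectured that for small Berge knots this count is governed by the Alexander polynomial. We give a closed formula for the count for every small knot on the fiber of the trefoil or the figure-eight knot, which are the two Berge families of unbounded volume. For these knots we prove the predicted link with Seiberg–Witten theory: each height contributes 0 or 1, and contributes only if it is a gap of the Milnor torsion. The remaining assertion of the conjecture is that the total equals half the number of roots of the Alexander polynomial on the unit circle. We show that this is false, and can fail by a definite proportion.

## 1 Introduction

Let $K\subset S^3$ be a knot with exterior $M$. Suppose $K$ is *small*, meaning that $M$ has no closed essential surface. Dunfield and Rasmussen [DR] defined a signed count $h(K)$ of the irreducible representations $\pi_1(M)\to \mathrm{SL}_2(\mathbb R)$ for which the meridian has trace 2. Each of these has a *height*: lift it to the universal covering group so that the meridian has translation number 0, and take the absolute value of the translation number of the longitude. Weighting height $n$ by $t^n$ refines $h(K)$ to a polynomial $\tilde h_+(K)$, whose symmetrization is their *extended Lin invariant*.

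Arcs of representations that end at these parabolics give left-orderings of Dehn fillings [CD], and the L-space conjecture predicts that such orderings are controlled by Floer homology. One therefore wants to compare $\tilde h_+(K)$ with the Seiberg–Witten invariant of $M$, which is the Milnor torsion $\tau(K)=\Delta_K(t)/(1-t)$ [MT]. We normalize $\tau(K)$ to be a power series with constant term 1. If $K$ has a lens space surgery, all its coefficients are 0 or 1 [OS], and the missing exponents are called *gaps*. Let $r(K)$ be the number of roots of $\Delta_K$ on the unit circle. We orient Berge knots so that the lens space surgery is positive.

**Conjecture 1.1** ([DR, §17]). *If $K$ is a small Berge knot, then:*

*(a) $h(K)=\frac12 r(K)$;*

*(b) every coefficient of $\tilde h_+(K)$ is 0 or 1;*

*(c) every exponent occurring in $\tilde h_+(K)$ is a gap of $\tau(K)$.*

This is proved in [DR] for torus knots, and supported there by computer calculations for 158 hyperbolic knots. We study Berge's families VII and VIII [Be], the curves on the fiber of the trefoil or the figure-eight knot. By [Ba1], these are the only Berge families of unbounded volume.

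**Theorem 1.2.** *Parts (b) and (c) of Conjecture 1.1 hold for every small knot in families VII and VIII.*

**Theorem 1.3.** *Part (a) of Conjecture 1.1 is false. For each $m\ge 6$ there is a small Berge knot $K_m$ in family VII with*
$$h(K_m)=(m+1)^2<\tfrac12 r(K_m).$$
*Moreover, $\liminf_{m\to\infty} r(K_m)/2h(K_m)\ge 10/9$.*

For example, $K_6$ has a lens space surgery of slope 199, with $h=49$ and $r\ge 102$.

### 1.1 The formula

Set $\epsilon=-1$ for the trefoil and $\epsilon=1$ for the figure-eight knot, and put $\kappa=2+\epsilon$. Apart from torus knots and the unknot, the knots in each family are indexed by coprime integers $a,b\ge2$. Put
$$p=a^2+\kappa ab+b^2,\qquad d=a+b .$$
Let $L\subset\mathbb Z^2$ be the lattice of index $p$ spanned by $(a,-b)$ and $(\kappa a+b,a)$, and let
$$\Gamma=\{X-Y : (X,Y)\in L,\ X\ge0\ge Y\}.$$
In Section 3 we define integers $\Lambda_0,\dots,\Lambda_{p-1}$. Up to a constant, $\Lambda_n$ is a signed count of certain rectangles, with opposite corners in $L$, that contain the square $[n,n+1]^2$.

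**Theorem 1.4.** *Suppose the knot $K$ indexed by $(\epsilon,a,b)$ is small. Then $n\ge 0$ is a gap exactly when $n+d\notin\Gamma$, and*
$$\tilde h_+(K)=\sum t^n,$$
*where the sum is over those $0<n<p$ with $n\notin\Gamma$ and $\Lambda_{n-1}\Lambda_n>0$.*

For instance, $(\epsilon,a,b)=(-1,3,2)$ gives the $(-2,3,7)$ pretzel knot, with $p=19$. The positive integers outside $\Gamma$ are $1,2,3,4,6,7,9,11,14$. We have $\Lambda_n=\Lambda_{18-n}$ and
$$(\Lambda_0,\dots,\Lambda_9)=(4,2,1,-1,-3,4,2,-3,4,-1).$$
So $\tilde h_+=t+t^2+t^4+t^6$, which matches the heights found numerically in [CD, DR].

### 1.2 Sketch of the proof

The knot group is the group of the fiber modulo one relation $\phi(k)=k$, where $\phi$ is the monodromy. The representations of the fiber group in which $k$ and $\phi(k)$ are rotations through the same angle form a surface. One equation remains: the two centers must lie at the same place along the axis of the boundary loop.

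We count solutions by comparing the signs of the discrepancy at the two ends of this surface. When the boundary loop translates a short distance, the discrepancy is essentially $\Delta_K$. When it translates a long distance, the discrepancy tends to $\Lambda_n$. The first varies continuously with the rotation angle, while the second is locally constant. Hence $\Delta_K$ can have pairs of roots that contribute nothing to $h(K)$.

### 1.3 Earlier work

Counting real parabolics by comparing two ends is also the method of Gordon's proof of the Riley conjecture [Go]. Measuring position along the axis of the commutator comes from the McShane identities of [Bo, TWZ]. Farey paths appear in the classification of essential surfaces in [FH, CJR], and in Ohtsuki's work on ideal points of two-bridge knots [Oh]. Baker [Ba2] adapted those surfaces to our knots, and our $\Lambda_n$ are values of the sums in his criterion for a closed essential surface. Formulas for $\Delta_K$ are already known [IST]. We derive the version we need.

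### 1.4 Open problems

Our results give no new case of the L-space conjecture, and they do not explain part (c) by gauge theory. Parts (b) and (c) remain open for the hyperbolic knots in the other Berge families. It would also be good to know what geometric objects account for the gaps that $\tilde h_+$ leaves empty.

### 1.5 Plan of the paper

Section 2 describes the knot group and its torsion, and Section 3 defines $\Lambda_n$. Section 4 describes the curve of elliptic representations, and Section 5 counts its ends. Theorems 1.2 and 1.4 are proved in Section 6, and Theorem 1.3 in Section 7.

## 2 Background on knots in genus one fibers

### 2.1 Standard loops

Let $T$ be a torus with one boundary component, based at a boundary point. Then $\Pi=\pi_1(T)$ is free on $x_0,x_1$, with boundary loop $\partial=x_1x_0^{-1}x_1^{-1}x_0$. We use the same letter for a loop and its homology class, and take $x_0\cdot x_1=1$.

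A basis $(u,v)$ of $\Pi$ is *positive* if $vu^{-1}v^{-1}u=\partial$. In that case $(u,vu^{\pm1})$ and $(v^{\pm1}u,v)$ are also positive. Moreover, every positive basis beginning with $u$ has the form $(u,vu^j)$.

Start from the bases $(x_0,x_1x_0^{-j})$ for $j\ge0$, and repeatedly split $(u,v)$ into $(u,vu)$ and $(vu,v)$. This produces one *standard loop* for each primitive class $v$ with $x_0\cdot v>0$ or $v=x_0$, hence one for each vertex of the Farey graph. Standard loops with $u\cdot v=1$ form a positive basis.

**Lemma 2.1.** *Let $u,v,w$ be standard loops with $u\cdot v=1$. If $u\cdot w>0$, then $w$ is a word in $u^{\pm1}$ and $v$. If $u\cdot w<0$, it is a word in $u^{\pm1}$ and $v^{-1}$.*

*Proof.* Suppose $u\cdot w>0$. Take the convex hull of the nonzero classes in the cone spanned by $u$ and $w$. Its boundary gives standard loops $u=w_0,\dots,w_j=w$ with $w_i\cdot w_{i+1}=1$, whose classes satisfy $w_{i+1}=n_iw_i-w_{i-1}$ with $n_i\ge2$. In $\Pi$ we then have $w_{i+1}=w_iw_{i-1}^{-1}w_i^{n_i-1}$.

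Setting $q_i=w_iw_{i-1}^{-1}$ gives $q_{i+1}=q_iw_i^{n_i-2}$ and $w_{i+1}=q_{i+1}w_i$. So $w$ is a positive word in $w_1$ and $q_1$, both of which lie in $v\langle u\rangle$. The other case is symmetric. ∎

### 2.2 The knot group

Up to mirror image, the monodromy of the trefoil or figure-eight knot is
$$\phi(x_0)=x_1,\qquad \phi(x_1)=x_2:=x_1x_0^{-1}x_1^{\kappa-1}.$$
Using $\phi$, and also amphichirality for the figure-eight knot, we can move any nonseparating curve to a class $ax_0+bx_1$ with $a,b\ge0$. If $\min(a,b)\le1$, the curve is trivial or a torus knot. So we fix coprime $a,b\ge2$ and let $K$ be this curve.

Up to mirror image, $K$ is a positive braid closure; this is due to Teragaito, see [HM, §5.7]. We use that mirror image. By [OS], it is the one whose lens space surgery is positive.

Let $k$ be the standard loop in the class $ax_0+bx_1$. Let $l$ be a standard loop in the cone of $x_0,x_1$ with $k\cdot l=1$. Then $k'=\phi(k)$ and $l'=\phi(l)$ are standard, and $k\cdot k'=p$.

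Two pages of the open book split $S^3$ into two copies of $T\times I$. Place $K$ in the middle of one of them. This gives a Heegaard splitting $M=H\cup_\Sigma W$, where $H$ is the other copy and $W$ is a compression body. A representation of $\pi_1(\Sigma)$ is a pair $(\rho_0,\rho_1)$ of representations of $\Pi$ that agree on $\partial$. It extends over $H$ when $\rho_1=\rho_0\circ\phi$, and over $W$ when $\rho_1(k)=\rho_0(k)$. Therefore
$$\pi_1(M)=\langle k,l\mid k'=k\rangle .$$
The element $\mu=(l^{-1}l')^{\epsilon}$ is a meridian, and $\mu$ and $k$ generate a peripheral subgroup.

We identify $v\in H_1(T)$ with $(X,Y)=(k\cdot v,\ k'\cdot v)$. Then $\phi(X,Y)=(\kappa X-Y,X)$ and
$$k=(0,-p),\quad k'=(p,0),\quad x_0=(-b,-a-\kappa b),\quad x_1=(a,-b),\quad x_2=(\kappa a+b,a).$$
So $H_1(T)$ becomes the lattice $L$. The abelianization of $\pi_1(M)$ is given by $\deg(X,Y)=X-Y$, whose kernel in $L$ is spanned by $(p,p)$. If $e=\deg l$, then $\deg l'=e+\epsilon$ and $\deg\mu=1$. Both $e$ and $e+\epsilon$ are prime to $p$.

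**Lemma 2.2.** *In $\pi_1(M)$, the element $k$ is a product of $p$ conjugates of $\mu$.*

*Proof.* The standard loops $g_1=x_1x_0^{-1}$ and $g_0=g_1x_0^{-\epsilon}$ satisfy $g_i^{-1}\phi(g_i)=x_i^{\epsilon}$ and $k\cdot g_i>0$. By Lemma 2.1, they are words in $k^{\pm1}$ and $l$. In $\pi_1(M)$, applying $\phi$ to such a word replaces each $l$ by $l\mu^\epsilon$. So $x_0$ and $x_1$ are products of conjugates of $\mu$. The same holds for $k$, which is a positive word in them. The number of factors is $\deg k=p$. ∎

### 2.3 The Milnor torsion

Let $C=\{X\ge0\ge Y\}$, so that $\Gamma=\deg(C\cap L)$. A nonzero point of $C\cap L$ is $x_1$ plus a nonnegative combination of $x_0,x_1,x_2$, all of which have positive degree. Hence the least positive element of $\Gamma$ is $\deg x_1=d$.

For $0<n<p$, let $y,y'\in(0,p)$ be the residues of $ne$ and $n(e+\epsilon)$ modulo $p$. Since $l=(1,1-e)$ and $l'=(1+e+\epsilon,1)$, we have
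$$(n,\,n-y)\in L,\qquad (n+y',\,n)\in L,\qquad (y',y)\in L. \tag{2.1}$$

**Lemma 2.3.** *For $0<n<p$, the following are equivalent:*
$$n\notin\Gamma;\qquad y'=y+\epsilon n;\qquad \epsilon(y'-y)>0;\qquad \lfloor ne/p\rfloor=\lfloor n(e+\epsilon)/p\rfloor .$$
*Consequently, exactly one of $n$ and $p-n$ lies in $\Gamma$.*

*Proof.* The last three conditions are clearly equivalent. If they hold, the points of $L$ of degree $n$ are $\epsilon(y',y)+j(p,p)$, and none lies in $C$. If they fail, then $(y',y-p)$ for $\epsilon=1$, or $(p-y',-y)$ for $\epsilon=-1$, is a point of $C\cap L$ of degree $n$. Finally, replacing $n$ by $p-n$ negates $y'-y$. ∎

**Proposition 2.4.** *We have $t^d\tau(K)=\sum_{0<n\in\Gamma}t^n$. If $k=w_0,\dots,w_j=k'$ lie in $C$ with $w_i\cdot w_{i+1}=1$, and $t_i=t^{\deg w_i}$, then*
$$\sum_i\frac{t_i}{(1-t_i)(1-t_{i+1})}=\frac{t^d\,\tau(K)}{1-t^p}. \tag{2.2}$$

*Proof.* The left side of (2.2) is the sum of $t^{\deg w}$ over the lattice points $w=c_1k+c_2k'$ with $c_1>0$ and $c_2\ge0$. Those with $c_1\le1$ realize each positive element of $\Gamma$ once. So the left side is $(1-t^p)^{-1}\sum_{0<n\in\Gamma}t^n$.

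Let $\Pi$ act on $\mathbb Q(t)$ by $k(z)=t^pz$ and $l(z)=t^ez+1$. Write $o(u)$ for the fixed point of $u$. For any positive basis $(u,v)$ of nonzero degrees, $\partial$ is translation by
$$(1-t^{-\deg u})(1-t^{\deg v})\big(o(v)-o(u)\big).$$
For $(k,l)$ this is $1-t^{-p}$. Summing over the bases $(w_i,w_{i+1})$ gives
$$k'(0)=(1-t^p)\,o(k')=-(1-t^{-p})\sum_{0<n\in\Gamma}t^n .$$
Now $k'(0)$ is the abelianized Fox derivative of the relator with respect to $l$. Up to a unit, this is $\Delta_K(t)(1-t^p)/(1-t)$. Both claims follow. ∎

## 3 Paths and rectangles

The goal of this section is to define $\Lambda_n$ and to express it as a sum along a path in the Farey graph.

### 3.1 The strip

The Farey triangles met by the geodesic from $k$ to $k'$ form a polygon, which we call the *strip*. For a vertex $v\ne k,k'$ of the strip, let $\operatorname{sg}(v)$ be the sign of $X(v)Y(v)$. Call $v$ *inner* if this sign is negative and *outer* if it is positive. The inner and outer vertices form the two sides of the strip. Each interior edge, or *rung*, joins an inner vertex to an outer one.

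The *pivot* of a triangle is the common vertex of its two rungs. The triangle at $k$ has only one rung. We choose either end $v$ of that rung as its pivot, and use $\phi(v)$ for the triangle at $k'$.

Let $\mathcal T$ be the set of triangles between $k$ and the rung $x_0x_1$. The strip consists of $\mathcal T$, then $\kappa$ triangles with pivot $x_1$, and then $\phi(\mathcal T)$.

**Lemma 3.1.** *Let $v$ be a vertex of the strip other than $k,k'$, and put $\beta=|X(v)|$ and $\alpha=|Y(v)|$.*

*(a) If $v$ is a pivot, then no nonzero point of $L$ has $|X|<\beta$ and $|Y|<\alpha$.*

*(b) If $v$ is a vertex of $\mathcal T$, then $\alpha\ge b$, with strict inequality if $v$ is outer. Also*
$$\operatorname{sg}(\phi v)=-\operatorname{sg}(v),\qquad |Y(\phi v)|=\beta,\qquad |X(\phi v)|=\alpha-\operatorname{sg}(v)\kappa\beta .$$

*(c) If $v$ is the pivot of a triangle of $\mathcal T$, then $\beta\le\min(a,b)$.*

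*Proof.* For (a), after a reflection we may take $v=(\beta,-\alpha)$, with the other two vertices $u$ and $u+v$ in the closed first quadrant. Consider $iu+jv$ with $i\ge1$. It has $Y\ge\alpha$ if $j\le0$, and $X\ge\beta$ if $j\ge1$. Up to sign, every other point of $L$ is a multiple of $v$.

Part (b) follows by writing $v$ as a nonnegative combination of $x_0$ and $x_1$. For (c), move from the rung $x_0x_1$ toward $k$. The values of $|X|$ on successive rungs follow the subtractive Euclidean algorithm for $(b,a)$, and the pivot carries the smaller value. ∎

### 3.2 The integers $\Lambda_n$

Let $R_v$ be the rectangle with horizontal and vertical sides whose diagonal runs from $0$ to $v$. The squares $Q_n=[n,n+1]^2$ with $0\le n<p$ represent each unit square of $\mathbb Z^2$ once modulo $L$.

Call $v$ *bad* for $n$ if $Q_n$ lies in an $L$-translate of $R_v$, and *good* otherwise. Put $B_n(v)=1$ if $v$ is bad and $B_n(v)=0$ if it is good. Define
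$$\Lambda_n=1+\sum_{\text{strip}}\operatorname{sg}(v)B_n(v)=1-\kappa B_n(x_1)+\sum_{\mathcal T}\operatorname{sg}(v)\big(B_n(v)-B_n(\phi v)\big). \tag{3.1}$$
Each sum has one term per triangle, and $v$ is the pivot of that triangle.

The reflection $(X,Y)\mapsto(Y,X)$ carries the lattice for $(a,b)$ to the lattice for $(b,a)$. It conjugates $\phi$ to $\phi^{-1}$, exchanges $\mathcal T$ with $\phi(\mathcal T)$, and leaves $Q_n$, $\Lambda_n$ and $\Gamma$ unchanged. We call it *the reflection*.

**Lemma 3.2.** *For each $n$, no rung has two bad ends, and every triangle has a bad vertex.*

*Proof.* Up to sign, the ends of a rung are $u=(\beta',\alpha')$ and $v=(\beta,-\alpha)$, with $\alpha,\beta,\alpha',\beta'>0$. If both are bad, some lattice point $iu-jv$ lies in $(-\beta,\beta')\times(0,\alpha+\alpha')$. The bounds on $Y$ force exactly one of $i,j$ to be positive. Then $X\ge\beta'$ or $X\le-\beta$, a contradiction.

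A Farey triangle determines a lattice triangle that, together with its negative, tiles $\mathbb R^2/L$. The rectangles on its three sides cover it, which gives the second claim. ∎

**Proposition 3.3.** *For each $n$, there is an edge path in the strip from $k$ to $k'$ whose interior vertices are all good. If $k=w_0,\dots,w_j=k'$ are the standard loops along a shortest such path, then*
$$\Lambda_n=\sum_i w_i\cdot w_{i+1}.$$

*Proof.* Choosing a good end of each rung gives such a path. A shortest one is embedded. By Lemma 3.2, it uses the side of a triangle opposite the pivot exactly when the pivot is bad.

When $u\cdot v=1$, the intersection numbers around the triangle $u\to u+v\to v\to u$ add up to 1. So pushing a path across a triangle toward the inner side raises its sum by 1. The sum along an embedded path is therefore a constant plus $\sum\operatorname{sg}(v)$, taken over the triangles whose side opposite the pivot $v$ lies on the path.

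To find the constant, use the path through all the pivots, which contains no such side. Its parts in $\mathcal T$ and $\phi(\mathcal T)$ cancel, leaving $x_0\cdot x_1$ or $x_1\cdot x_2$. Both equal 1. ∎

Smallness enters through a construction of Baker [Ba2]. Take an edge path from $k$ to $k'$ with no two consecutive edges in one triangle. It determines an essential surface in the complement of $K$ and the binding $\partial T$, with one saddle for each edge. Baker proves that if the boundary curves are meridians of the binding, then capping them off gives a closed essential surface in $M$.

**Lemma 3.4.** *If $K$ is small, then every $\Lambda_n$ is nonzero.*

*Proof.* Apply this construction to the shortest path of Proposition 3.3. The surface meets a generic page in two parallel arcs, and the saddle for the edge $w_iw_{i+1}$ moves their four endpoints by $w_i\cdot w_{i+1}$ quarter turns along $\partial T$. So the boundary curves are meridians exactly when $\Lambda_n=0$. ∎

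## 4 The curve of elliptic representations

From now on $K$ is small. Let $\mathcal G$ be the universal cover of $\mathrm{SL}_2(\mathbb R)$. It acts on $\mathbb R$, with center the integer translations, and we write $\operatorname{rot}$ for translation number.

Let $E$ be the set of conjugacy classes of irreducible $\rho:\pi_1(M)\to\mathcal G$ with $0<\operatorname{rot}\mu<1$. This is identified with the set of irreducible $\mathrm{SL}_2(\mathbb R)$ characters with $|\operatorname{tr}\mu|<2$.

In [DR], each such character $\chi$, and each parabolic one, has an integer multiplicity $n_\chi$. It is the local intersection number of the two handlebody character varieties $L_1,L_2$ inside the character variety of a bridge sphere with fixed meridional trace. We use three facts from [DR, §§3 and 12–15].

1. The function $\operatorname{rot}\mu$ is finite-to-one on $E$. The closure of $E$ is a compact graph. Each added point is either an irreducible parabolic, or a reducible with $(\operatorname{rot}\mu,\operatorname{rot}k)=(x,px)$ and $\Delta_K(e^{2\pi ix})=0$.
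2. For small $c>0$, the multiplicity of a parabolic character with $\operatorname{tr}\mu=2$ is the sum of $n_\chi$ over the nearby $\chi\in E$ with $\operatorname{rot}\mu=c$.
3. If $\Delta_K(e^{2\pi ix})\ne0$, the sum of $n_\chi$ over the level $\operatorname{rot}\mu=x$ is $h(K)+\frac12\sigma_K(e^{2\pi ix})$. Here $\sigma_K$ is the Levine–Tristram signature, normalized to be nonpositive for positive knots.

### 4.1 Changing the splitting

Let $M=H\cup_\Sigma W$ be any Heegaard splitting with $H$ a handlebody of genus $g$. Write $\mathcal X(H)$, $\mathcal X(\Sigma)$, $\mathcal X(W)$ for the spaces of conjugacy classes of irreducible representations into $\mathcal G$. For $W$ we also require $0<\operatorname{rot}\mu<1$. These are manifolds of dimensions $3g-3$, $6g-6$ and $3g-2$.

We orient them using, respectively, $\mathcal G^g$, the commutator map $\mathcal G^{2g}\to\mathcal G$, and $\mathbb H^2\times(0,1)\times\mathbb R\times\mathcal G^{g-1}$. All these manifolds are connected, so each orientation is determined up to one overall sign. Thus $E=\mathcal X(H)\cap\mathcal X(W)$ carries an intersection 1-cycle.

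**Lemma 4.1.** *Up to one overall sign, this cycle is independent of the splitting. For one choice of sign, call it $Z$, its local intersection number with a level set of $\operatorname{rot}\mu$ at $\chi$ is $n_\chi$.*

*Proof.* The first claim is Casson's argument [AM]. Any two splittings have a common stabilization. A stabilization adds generators $u,v$, with $v$ dying in $H$ and $u$ dying in $W$. The commutator map is a submersion at irreducibles, and $[u,v]=1$ if $u=1$ or $v=1$. So near $E$, the three spaces are multiplied by $\mathcal G\times1$, $\mathcal G\times\mathcal G$ and $1\times\mathcal G$. All local intersection numbers therefore change by the same sign.

For the second claim, start with a bridge sphere with $2g$ punctures. Let $H$ be one of its handlebodies, so that $\Sigma$ is the punctured sphere together with $g$ annuli. Near $E$, let $N_c\subset\mathcal X(\Sigma)$ be the submanifold where the $g$ oriented meridians in these annuli have translation number $c$. Restriction from $N_c$ to the character variety of the bridge sphere is a submersion, whose fibers are the orbits of the $g$ twist flows.

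The level $\operatorname{rot}\mu=c$ of $\mathcal X(W)$ is the preimage of $L_2$. The manifold $\mathcal X(H)$ is transverse to $N_c$, and their intersection maps diffeomorphically onto an open subset of $L_1$. So the local intersection number at $\chi$ is $\pm n_\chi$.

The relevant parts of $L_1$ and $L_2$ are those where all oriented meridians rotate the same way. These are connected, being configuration spaces of $g$ points in $\mathbb H^2$. Both orientations of the ambient space come from the product map on the connected manifold $(\mathbb H^2)^{2g}$. Everything varies continuously with $c$, so the sign is independent of $\chi$ and $c$. ∎

### 4.2 The displacement function

Define
$$\Theta(x)=\frac{-4\,t^d\,\tau(K)}{1-t^p},\qquad t=e^{2\pi ix}. \tag{4.1}$$
The main result of this section is the following.

**Theorem 4.2.** *There is a real analytic function $\delta(s,\eta)$ on $\big((0,p)\setminus\mathbb Z\big)\times(1,\infty)$ with these properties.*

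*(a) $E$ is the zero set of $\delta$, with $s=\operatorname{rot}k$. Up to one overall sign, $Z$ is the boundary of $\{\delta>0\}$.*

*(b) If $n<s<n+1$, then $\delta(s,\eta)\to\Lambda_n$ as $\eta\to\infty$.*

*(c) If $s$ is irrational, then $\delta(s,\eta)\to\Theta(s/p)$ as $\eta\to1$. Moreover, for every edge path $k=w_0,\dots,w_j=k'$ in the strip,*
$$\Theta(x)=\sum_i (w_i\cdot w_{i+1})\big(1+\cot(\pi x\deg w_i)\cot(\pi x\deg w_{i+1})\big). \tag{4.2}$$

Part (b) rests on the next lemma, which explains why the rectangles appear.

**Lemma 4.3.** *Suppose $\rho:\Pi\to\mathcal G$ has $\operatorname{rot}k=\operatorname{rot}k'=s\in(n,n+1)$. Then $\rho(v)$ is elliptic for every vertex $v$ of the strip that is good for $n$.*

*Proof.* Suppose not, so $v\xi=\xi+i$ for some $\xi\in\mathbb R$ and $i\in\mathbb Z$. Choose a standard $w$ with $v\cdot w=1$, and an integer $j$ with $j\le w\xi-\xi\le j+1$. Let $\nu:L\to\mathbb Z$ be linear with $\nu(v)=i$ and $\nu(w)=j$.

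By Lemma 2.1, $k$ is a word in $v$ and $w$ in which the exponents of $w$ all have one sign and add up to $-X(v)$. Apply the powers of this word to $\xi$, one letter at a time. This shows that $\operatorname{rot}k$ lies between $\nu(k)$ and $\nu(k)-X(v)$. Likewise, $\operatorname{rot}k'$ lies between $\nu(k')$ and $\nu(k')-Y(v)$.

Since $(\nu(k),\nu(k'))\in L$, the point $(s,s)$ lies in a translate of $R_v$. So $v$ is bad. ∎

*Proof of Theorem 4.2.* We proceed in four steps.

**Step 1: matching the rotation angles.** Let $\rho:\pi_1(M)\to\mathcal G$ be irreducible. Neither $\rho(k)$ nor $\rho(\mu)$ is central, since killing either element leaves a cyclic group. So one is elliptic if and only if the other is. By Lemma 2.2, $j<\operatorname{rot}\mu<j+1$ implies $jp<\operatorname{rot}k<(j+1)p$. Hence $\rho\in E$ exactly when $s=\operatorname{rot}k$ lies in $(0,p)\setminus\mathbb Z$.

Let $O_s\in\mathcal G$ be the rotation with translation number $s$ about a fixed point of $\mathbb H^2$. Let $D_\ell$ translate by $\ell$ along a fixed geodesic through that point. An irreducible representation of $\Pi$ with $k$ elliptic is conjugate to exactly one of the form
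$$k\mapsto O_s,\qquad l\mapsto D_\ell O_\theta,\qquad \ell>0,\ \theta\in\mathbb R .$$
Then $\operatorname{tr}\partial=2+4\sin^2(\pi s)\sinh^2(\ell/2)$. We use the eigenvalue $\eta>1$ of $\partial$ in place of $\ell$.

By Lemma 2.1, $k'$ contains the letter $l$ exactly $p$ times and does not contain $l^{-1}$. Its logarithmic derivative in $\theta$ is therefore a sum of $p$ positive infinitesimal rotations. So $\operatorname{rot}k'$ is nondecreasing in $\theta$, with positive derivative wherever it is not an integer. It also increases by $p$ when $\theta$ increases by 1. Thus the equation $\operatorname{rot}k'=s$ has a unique solution $\theta(s,\eta)$, which is analytic.

**Step 2: positions along the axis.** Project to $\mathrm{SL}_2(\mathbb R)$ and conjugate so that $\partial=\operatorname{diag}(\eta,\eta^{-1})$. A standard loop $u$ satisfies $\operatorname{tr}(\partial u^{-1})=\operatorname{tr}u$, which gives
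$$u_{11}=\frac{\eta\operatorname{tr}u}{1+\eta},\qquad u_{22}=\frac{\operatorname{tr}u}{1+\eta}. \tag{4.3}$$
If $u$ is elliptic, then $u_{12}u_{21}<0$, and we set
$$P(u)=\frac{\log|u_{12}/u_{21}|}{\log\eta}.$$
Differences of values of $P$ do not depend on the choice of eigenvectors.

An elliptic element satisfying (4.3) is determined by its translation number and $P$. Indeed, the translation number fixes the diagonal entries, the product $u_{12}u_{21}$, and the sign of $u_{12}$. So $E$ is the zero set of
$$\delta(s,\eta)=P(k')-P(k).$$

Now let $(u,v)$ be a positive basis of elliptic standard loops. Put $A=\operatorname{tr}(vu)$ and $A'=\operatorname{tr}(vu^{-1})$, so that $A+A'=\operatorname{tr}u\operatorname{tr}v$. Applying (4.3) to $u$, $v$ and $vu$ gives
$$(1+\eta)^2v_{12}u_{21}=\eta(A-\eta A'),\qquad (1+\eta)^2v_{21}u_{12}=\eta A-A'.$$
Dividing, we get
$$P(v)-P(u)=1+\frac1{\log\eta}\log\left|\frac{A-\eta A'}{\eta A-A'}\right| . \tag{4.4}$$

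**Step 3: orientations.** Use the splitting of Section 2.2. Consider the part of $\mathcal X(\Sigma)$ where each $\rho_i$ is irreducible with $\rho_i(k)$ elliptic. It has coordinates $s_0,\theta_0,s_1,\theta_1,\eta$ and
$$f=P(\rho_1(k))-P(\rho_0(k)),$$
where $f$ records the gluing along $\partial$. Here $\mathcal X(W)$ is cut out transversely by $s_1-s_0$ and $f$.

The components of $\mathcal X(W)$ in this region are indexed by $\lfloor s_0\rfloor$. Multiplying both $\rho_i(k)$ by a central element permutes them transitively, and preserves the two functions and all orientations. So the two functions give the orientation of Section 4.1 up to one overall sign. For the same reason, so do the coordinates $(s,\theta,\eta)$ on $\mathcal X(H)$.

On $\mathcal X(H)$, the function $s_1-s_0$ has positive $\theta$-derivative along its zero set. Eliminating $\theta$ and applying Lemma 4.1 proves (a).

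**Step 4: the two limits.** Take a shortest path as in Proposition 3.3. By Lemma 4.3, all its vertices are elliptic for every $\eta$. For each edge, $A+A'$ is bounded, while
$$AA'=\operatorname{tr}^2u+\operatorname{tr}^2v-2-\operatorname{tr}\partial\to-\infty\quad\text{as }\eta\to\infty .$$
Hence $A/A'\to-1$, and (4.4) tends to 1. Summing over the path gives $\delta\to\sum w_i\cdot w_{i+1}=\Lambda_n$, which is (b).

Now let $x=s/p$ be irrational. As $\eta\to1$, the representation converges to the one sending each $v$ to $O_{x\deg v}$. Vertices of the strip have nonzero degree, so they are elliptic near this limit. The limit of (4.4) is
$$1-\frac{A+A'}{A-A'}=1+\cot(\pi x\deg u)\cot(\pi x\deg v).$$
So $\delta$ tends to the right side of (4.2) for every path.

Finally, use the inner side of the strip, and write $c_i=\cot(\pi x\deg w_i)$. Then
$$\frac{-4t_i}{(1-t_i)(1-t_{i+1})}=1+c_ic_{i+1}-\sqrt{-1}\,(c_i-c_{i+1}).$$
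The imaginary parts cancel in the sum, because $\deg k=\deg k'$. Now (2.2) identifies the limit with $\Theta(x)$. ∎

## 5 Counting parabolics

In this section we prove:

**Theorem 5.1.** *The coefficient of $t^n$ in $\tilde h_+(K)$ is zero unless $0<n<p$ and $n\notin\Gamma$. In that case it equals*
$$1-\tfrac{\epsilon}{2}\big(\operatorname{sign}\Lambda_n-\operatorname{sign}\Lambda_{n-1}\big).$$

We first locate the parabolic ends of $E$.

**Lemma 5.2.** *Let $\rho$ be a parabolic in the closure of $E$, with $\operatorname{rot}k=n$. Then $0<n<p$. Moreover, $\operatorname{rot}\mu=0$ if $n\notin\Gamma$, and $\operatorname{rot}\mu=1$ if $n\in\Gamma$.*

*Proof.* We know that $0\le n\le p$ and $\operatorname{rot}\mu\in\{0,1\}$. Choose $\xi\in\mathbb R$ that is fixed modulo $\mathbb Z$ by $\mu$ and $k$. By irreducibility, $j<l\xi-\xi<j+1$ for some integer $j$.

In homology, $k'=pl+(1-e)k$. So Lemma 2.1 gives
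$$pj<k'\xi-\xi-(1-e)n<p(j+1).$$
Since $k'\xi=\xi+n$, this says $pj<ne<p(j+1)$. Thus $p\nmid n$ and $j=\lfloor ne/p\rfloor$.

The same argument applied to $k=-pl'+(1+e+\epsilon)k'$ shows that $\lfloor l'\xi-\xi\rfloor=\lfloor n(e+\epsilon)/p\rfloor$. As $l'=l\mu^\epsilon$, the two floors agree exactly when $\operatorname{rot}\mu=0$. Now apply Lemma 2.3. ∎

**Lemma 5.3.** *For $0<n<p$, the function $\Theta$ has a simple pole at $n/p$. Just to the right of the pole, its sign is $\epsilon$ if $n\notin\Gamma$ and $-\epsilon$ if $n\in\Gamma$. In particular, $\Delta_K(e^{2\pi in/p})\ne0$.*

*Proof.* Use (4.2) with a path whose interior vertices are good for $n$. If $w$ is such a vertex, then $n\deg(w)/p\notin\mathbb Z$. Otherwise $(n,n)$, which is not in $L$, would lie on $L+\mathbb Rw$. It would then be interior to a translate of $R_w$, making $w$ bad.

So only the first and last terms of (4.2) are singular. Their neighboring vertices are $\pm l$ modulo $k$ and $\pm l'$ modulo $k'$. Hence near $n/p$,
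$$\Theta(x)=\cot(\pi px)\Big(\cot\frac{\pi y}{p}-\cot\frac{\pi y'}{p}\Big)+O(1).$$
The second factor has the sign of $y'-y$, which is given by Lemma 2.3. The last claim follows from (4.1). ∎

*Proof of Theorem 5.1.* For irrational $s\in(n,n+1)$ with $\Theta(s/p)\neq0$, let $\Phi(s)$ be the intersection number of $Z$ with the level $\operatorname{rot}k=s$. By Theorem 4.2 and Lemma 3.4,
$$\Phi(s)=\tfrac{\iota}{2}\big(\operatorname{sign}\Theta(s/p)-\operatorname{sign}\Lambda_n\big),$$
where $\iota=\pm1$ is independent of $s$ and $n$.

A parabolic in the closure of $E$ with $\operatorname{rot}\mu=0$ has height $\operatorname{rot}k$. So by fact 2, the coefficient of $t^n$ is the net flow of $Z$ out of the parabolics with $(\operatorname{rot}\mu,\operatorname{rot}k)=(0,n)$. By Lemma 5.2, this vanishes unless $0<n<p$ and $n\notin\Gamma$.

For such $n$, Lemmas 5.2 and 5.3 and fact 1 show that these parabolics are the only ends of $E$ with $\operatorname{rot}k$ near $n$. The coefficient is therefore
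$$\Phi(n^+)-\Phi(n^-)=\iota\epsilon-\tfrac{\iota}{2}\big(\operatorname{sign}\Lambda_n-\operatorname{sign}\Lambda_{n-1}\big).$$

It remains to show that $\iota=\epsilon$. By fact 3, $\frac12\sigma_K(e^{4\pi i/p})$ is the net flow of $Z$ out of the reducibles with $0<x<2/p$. This flow is
$$\Phi(1^-)-\Phi(0^+)+\Phi(2^-)-\Phi(1^+).$$
Now $\Theta>0$ just to the right of 0, and $1,2\notin\Gamma$ since $d\ge5$. So Lemma 5.3 gives $\sigma_K(e^{4\pi i/p})=-\iota(1+3\epsilon)$.

A positive braid closure can be unknotted by changing positive crossings, so $\sigma_K\le0$. This forces $\iota=\epsilon$. ∎

## 6 Heights and gaps

Theorems 1.2 and 1.4 now reduce to a statement about the lattice $L$.

**Proposition 6.1.** *Let $0<n<p$ with $n\notin\Gamma$.*

*(a) If $\epsilon=-1$ or $n\ge d$, then $\epsilon(\Lambda_n-\Lambda_{n-1})\ge0$.*

*(b) If $\epsilon=1$ and $n<d$, then $\Lambda_{n-1}$ and $\Lambda_n$ are both positive.*

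*(c) If $n+d\in\Gamma$, then one of $\Lambda_{n-1},\Lambda_n$ is at least 1 and the other is at most 0.*

*Proof.* Throughout, $\beta=|X(v)|$ and $\alpha=|Y(v)|$.

**(a)** Let $N_X(z)$ be the number of triangles of the strip whose pivot has $|X|>z$, and define $N_Y(z)$ in the same way. By Lemma 3.1(a), the translates of a pivot's rectangle have disjoint interiors. So we can follow the sum (3.1) as a square moves by counting the sides it crosses.

Pass from $Q_{n-1}$ up to $[n-1,n]\times[n,n+1]$, and then right to $Q_n$. By (2.1), the nearest lattice points on the line $X=n$ have heights $n-y$ and $n-y+p$. The vertical side of $R_v$ that rises from a lattice point is its left side if $v$ is outer, and its right side if $v$ is inner. The step to the right therefore changes the sum by $N_Y(y)-N_Y(p-y-1)$. The upward step is similar, and together they give
$$\Lambda_n-\Lambda_{n-1}=\big[N_Y(y)-N_X(y')\big]+\big[N_X(p-y'-1)-N_Y(p-y-1)\big].$$

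The reflection exchanges $N_X$ with $N_Y$ and replaces $(y,y')$ by $(p-y',p-y)$. So it suffices to prove
$$\epsilon\big(N_Y(y-j)-N_X(y'-j)\big)\ge0\qquad\text{for } j\in\{0,1\}.$$

*Suppose $\epsilon=-1$.* Then $y=y'+n$, and $(n,-y')$ is a point of $C\cap L$ of degree $y$. Hence $y\ge d$.

A triangle counted by $N_Y(y-j)$ has a pivot $v$ with $\alpha\ge y>b$. By Lemma 3.1(b,c), the triangle lies in $\mathcal T$. Since $y'<\alpha$, Lemma 3.1(a) gives $\beta\le n$. Thus
$$|X(\phi v)|\ge\alpha-\beta>y'-j,$$
and the image of the triangle under $\phi$ is counted by $N_X(y'-j)$.

*Suppose $\epsilon=1$ and $n\ge d$.* Then $y'=y+n>a$. So a triangle counted by $N_X(y'-j)$ lies in $\phi(\mathcal T)$. Write its pivot as $\phi v$, so that $|X(\phi v)|\ge y'$. It is enough to show that $\alpha>y$. If $v$ is outer, this follows from Lemma 3.1(b).

If $v=(\beta,-\alpha)$ is inner, then $\alpha+3\beta\ge y+n$. Assume $\alpha\le y$, and consider $u=(n,n-y)-v\in L$. Put $U=X(u)$ and $D=\deg u$. Then
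$$U=n-\beta>0,\qquad D=y-\alpha-\beta\ge-\beta,\qquad U+D\le\beta .$$
Hence $U\le2\beta$, and both $|D|$ and $|U+D|$ are at most $\beta$. A direct computation now gives
$$p\,|u\cdot\phi u|=|D(U+D)-U^2|\le5\beta^2<p,$$
where the last step uses Lemma 3.1(c). So $u\cdot\phi u=0$. This is impossible, since $\phi$ has no rational eigenvector.

**(b)** We show that $\Lambda_n\ge1$ for all $0\le n<d$. Suppose an inner vertex $v=(\beta,-\alpha)$ is bad for $n$. Then some $w=(n-i,\,n+j)\in L$ has $0\le i<\beta$ and $0<j\le\alpha$. We have
$$\phi w=(2n-3i-j,\ n-i),\qquad \phi v=(3\beta+\alpha,\ \beta).$$
So $Q_n\subset\phi w+R_{\phi v}$, provided that $n\le3i+j$.

If instead $n>3i+j$, then $\phi w-w=(n-2i-j,\,-i-j)$ is a nonzero point of $C\cap L$. Its degree is $n-i<d$, which is impossible. Hence $\phi v$ is bad, and by the reflection so is $\phi^{-1}v$.

It follows that every term of the sum over $\mathcal T$ in (3.1) is nonnegative. Also $x_1$ is good, since otherwise both ends of the rung $x_1x_2$ would be bad. So $\Lambda_n\ge1$.

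**(c)** There is a point $w\in L$ of degree $n$ with $w+x_1\in C$, and $w\notin C$ since $n\notin\Gamma$. So either $0<Y(w)\le b$ or $-a\le X(w)<0$. Using the reflection, we may assume the first.

The proof of Lemma 2.3 shows that $Y(w)\equiv\epsilon y \pmod p$. By (2.1), there is then a lattice point directly above or below $(n,n)$, at distance at most $b$. By Lemma 3.1(b), every inner vertex of $\mathcal T$ is bad for one of $n-1$ and $n$, and every outer vertex of $\mathcal T$ is bad for the other.

In the first case, $x_1$ is bad and the outer vertices of $\mathcal T$ are good, by Lemma 3.2. Every term of the sum over $\mathcal T$ in (3.1) is then nonpositive, so $\Lambda\le1-\kappa\le0$. In the second case, $x_1$ and the other inner vertices of $\mathcal T$ are good. Every term is then nonnegative, so $\Lambda\ge1$. ∎

*Proof of Theorems 1.2 and 1.4.* Torus knots are treated in [DR], so assume $a,b\ge2$. The description of the gaps is Proposition 2.4.

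By Lemma 3.4, no $\Lambda_n$ vanishes. By Proposition 6.1(a,b), the coefficient in Theorem 5.1 is 1 when $\Lambda_{n-1}$ and $\Lambda_n$ have the same sign, and is 0 otherwise. This proves Theorem 1.4 and part (b) of the conjecture.

If $0<n<p$ lies outside $\Gamma$ and is not a gap, then $n+d\in\Gamma$. By Proposition 6.1(c), the two signs differ, so the coefficient is 0. This proves part (c). ∎

## 7 The counterexamples

Let $K_m$ be the knot with $\epsilon=-1$ and $(a,b)=(2m+1,2)$. Put $q=2m+2$, so that $p=q^2+3$. We take $l=mx_0+x_1$. Then $k=2l+x_0$ in homology, and
$$l=(1,1-e),\qquad l'=(e,1),\qquad e=2m^2+3m+3 .$$

**Lemma 7.1.** *The knot $K_m$ is small for $m\ge4$.*

*Proof.* We use the main theorem of [Ba2]. Suppose a curve on the trefoil fiber has slope
$$[b_1,b_2,\dots]=1/(b_1-1/(b_2-\cdots))$$
in the basis of Hopf cores. Assume that the signs of the $b_i$ alternate, that all $|b_i|\ge2$, and that $b_1\ne2$. Then any closed essential surface in its exterior yields index sets $I,J$ with $1\notin I\cap J$ and
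$$\sum_{j\in J}b_j-\sum_{i\in I}b_i=\begin{cases}0&\text{if }1\in I,\\ 1&\text{otherwise.}\end{cases}$$

After applying a power of $\phi$, the slope of $K_m$ is $\pm2/(2m+1)$ or $\pm2/(2m+3)$. So it equals $[b_1,b_2]$, with opposite signs, $|b_1|\ge m$ and $|b_2|=2$. If $1\notin I\cup J$, the left side is even and the right side is 1. Otherwise the left side has absolute value at least $m-2\ge2$. So there is no solution. ∎

**Proposition 7.2.** *For $m\ge 4$ we have $h(K_m)=(m+1)^2$. Among the intervals $\big(\frac np,\frac{n+1}p\big)$ with $1\le n\le p-2$, exactly $2h(K_m)$ have $\Theta$ of opposite signs at the two ends.*

*Proof.* The pivots of $\mathcal T$ are $x_0$, taken $m$ times, and $l$, taken twice. So
$$\Lambda_n=1+mB_n(x_0)-(m+1)B_n(x_1)-2B_n(l)+2B_n(l').$$
For $1\le n\le p-2$, equation (2.1) shows that $l$ is bad exactly when $y+e>p$, and that $l'$ is bad exactly when $y'+e-1>p$. By Lemma 2.3, the indicator function of $\Gamma$ on $(0,p)$ is $\lfloor ne/p\rfloor-\lfloor n(e-1)/p\rfloor$. Hence
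$$1_\Gamma(n+1)-1_\Gamma(n)=B_n(l)-B_n(l').$$
This also holds for $n=0$, where $l'$ is bad and $l$ is good.

Now $lx_0$ and $l'x_1$ are rungs. So Lemma 3.2 gives $\Lambda_n<0$ when this difference is 1, and $\Lambda_n>0$ when it is $-1$.

There are $(p-1)/2$ integers in $(0,p)$ outside $\Gamma$. Suppose they form $\nu$ maximal runs. By Theorem 5.1, the coefficients in each run add up to one less than its length. So
$$h(K_m)=\tfrac{p-1}{2}-\nu .$$
Since $1\notin\Gamma$ and $p-1\in\Gamma$, membership in $\Gamma$ changes $2\nu-1$ times along $1,\dots,p-1$. It therefore stays the same $p-1-2\nu=2h(K_m)$ times. With Lemma 5.3, this gives the second claim.

Finally, $\nu$ is the number of squares for which $l$ is bad and $l'$ is good. The column $R_l$ has $e-1$ squares. Modulo $L$, it shares one square with the row $R_{l'}$ for each crossing of their diagonals away from the origin. There are $l\cdot l'-1=m^2+m$ such crossings. So $\nu=m^2+2m+2$, and $h(K_m)=(m+1)^2$. ∎

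*Proof of Theorem 1.3.* Apply (4.2) to the path $k,l,x_0,x_1,l',k'$. Here $\deg x_0=q-1$ and $\deg x_1=q+1$, and
$$p=2\deg l+\deg x_0=2\deg l'+\deg x_1 .$$
Writing $u=\pi x$ and $N=q^2+1$, the sum simplifies to
$$\Theta(x)=\frac{F(u)}{\sin(pu)\,\sin((q-1)u)\,\sin((q+1)u)},\qquad F(u)=\sin(Nu)-2\sin u\cos(qu).$$

By Proposition 7.2, there are $2h(K_m)$ intervals on which $\Theta$ changes sign between the ends. Each contains a root of $\Delta_K$. We now find two roots in an interval of the other kind.

Put $x=\frac12-\zeta$. Since $q$ is even,
$$(-1)^{q/2}F=f(\zeta):=(-1)^{q/2}\cos(N\pi\zeta)-2\cos(\pi\zeta)\cos(q\pi\zeta).$$
Consider the range $\frac{q-5}{2p}\le\zeta\le\frac{q-3}{2p}$, whose ends are consecutive points $x=n/p$. In this range $(q+1)\zeta<\frac12$, so $\sin((q\pm1)u)$ does not vanish.

At both ends, $|\cos(N\pi\zeta)|=\sin(2\pi\zeta)$. Hence at the ends
$$f\le2\cos(\pi\zeta)\big(\sin(\pi\zeta)-\cos(q\pi\zeta)\big)<0 .$$
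At the interior point $\zeta_0=(q-4)/2N$, we have
$$f(\zeta_0)=1-2\cos(\pi\zeta_0)\cos(q\pi\zeta_0).$$
If $m\ge6$, then $q\ge14$, and so $\frac13<q\zeta_0<\frac12$. Thus $f(\zeta_0)>0$.

This interval therefore contains two further roots, as does its image under $x\mapsto1-x$. We conclude that $r(K_m)\ge2h(K_m)+4$.

For the asymptotic statement, consider the set of $u\in(0,\pi)$ where $|\sin u|<\frac12$ or $|\cos(qu)|<\frac12$. It is a union of $O(q)$ intervals of total length $5\pi/9+O(1/q)$. On it we have $|2\sin u\cos(qu)|<1$, so $F$ vanishes between any two consecutive extrema of $\sin(Nu)$ in the same interval. This gives at least $5N/9-O(q)$ zeros of $F$.

By Lemma 5.3, all but $O(q)$ of these are zeros of $\Theta$. So $r(K_m)\ge\frac59q^2-O(q)$, whereas $2h(K_m)=\frac12q^2$. ∎

## References

[AM] S. Akbulut and J. McCarthy, *Casson's invariant for oriented homology 3-spheres*, Princeton Univ. Press, 1990.

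[Ba1] K. L. Baker, Surgery descriptions and volumes of Berge knots I and II, *J. Knot Theory Ramifications* 17 (2008).

[Ba2] K. L. Baker, Closed essential surfaces in the complements of large volume Berge knots, arXiv:math/0509082.

[Be] J. Berge, Some knots with surgeries yielding lens spaces, arXiv:1802.09722.

[Bo] B. H. Bowditch, Markoff triples and quasifuchsian groups, *Proc. London Math. Soc.* 77 (1998).

[CD] M. Culler and N. M. Dunfield, Orderability and Dehn filling, *Geom. Topol.* 22 (2018).

[CJR] M. Culler, W. Jaco and H. Rubinstein, Incompressible surfaces in once-punctured torus bundles, *Proc. London Math. Soc.* 45 (1982).

[DR] N. M. Dunfield and J. Rasmussen, A unified Casson-Lin invariant for the real forms of SL(2), arXiv:2209.03382.

[FH] W. Floyd and A. Hatcher, Incompressible surfaces in punctured-torus bundles, *Topology Appl.* 13 (1982).

[Go] C. McA. Gordon, Riley's conjecture on SL(2,ℝ) representations of 2-bridge knots, *J. Knot Theory Ramifications* 26 (2017).

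[HM] P. Hill and K. Murasugi, On double-torus knots II, *J. Knot Theory Ramifications* 9 (2000).

[IST] K. Ichihara, T. Saito and M. Teragaito, Alexander polynomials of doubly primitive knots, *Proc. Amer. Math. Soc.* 135 (2007).

[MT] G. Meng and C. H. Taubes, SW = Milnor torsion, *Math. Res. Lett.* 3 (1996).

[Oh] T. Ohtsuki, Ideal points and incompressible surfaces in two-bridge knot complements, *J. Math. Soc. Japan* 46 (1994).

[OS] P. Ozsváth and Z. Szabó, On knot Floer homology and lens space surgeries, *Topology* 44 (2005).

[TWZ] S. P. Tan, Y. L. Wong and Y. Zhang, Generalized Markoff maps and McShane's identity, *Adv. Math.* 217 (2008).
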